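\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inprod}[1]{\langle#1\rangle}
\newcommand{\brd}{\mathbb{R}^d}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\besov}{\Lambda^p_r(\mathcal{A})}
\newcommand{\bessel}{\mathcal{P}_r(\mathcal{A})}
\newcommand{\ls}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Spectral Invariance of Besov and Bessel Subalgebras]{A Short Proof of the Spectral Invariance of Besov and Bessel Subalgebras}
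\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klotz proved that the Besov spaces and the Bessel potential spaces associated with a bounded $d$-parameter automorphism group of a Banach algebra are inverse-closed subalgebras. We give one short proof for both scales and all orders. It rests on the observation that the quadratic term in the product rule for first differences agrees with a polynomial up to an order that exceeds the smoothness parameter. No reiteration theorem, hypersingular integral, or induction on the smoothness parameter is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that smoothness in a Banach algebra survives multiplication and inversion. A unital subalgebra $\mB$ of a Banach algebra $\mA$ is \emph{inverse-closed}, or \emph{spectrally invariant}, if it contains the inverse of each of its elements that is invertible in $\mA$. Familiar instances are $C^m(\mathbb{T})$ in $C(\mathbb{T})$ and Jaffard's algebras of matrices with polynomial off-diagonal decay in $\mB(\ell^2)$ \cite{Jaffard90}.

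Gr\"ochenig and Klotz \cite{GK10} interpreted off-diagonal decay as smoothness with respect to an automorphism group and showed that the resulting H\"older--Zygmund spaces are inverse-closed. Klotz then obtained the following general result.

\begin{theo}[\cite{Klotz12}]
Let $\Psi$ be a uniformly bounded $d$-parameter automorphism group of a unital Banach algebra $\mA$, and let $r>0$.
\begin{enumerate}
\item For $1\le p\le\infty$ the Besov space $\besov$ is an inverse-closed Banach subalgebra of $\mA$.
\item If $\Psi$ is a $C_w$-group, the Bessel potential space $\bessel$ is an inverse-closed Banach subalgebra of $\mA$.
\end{enumerate}
\end{theo}

The proof in \cite{Klotz12} starts with $r<1$, where (1) is immediate, and reaches larger $r$ by induction. For (1) this requires the reiteration theorem $\Lambda^q_s(\Lambda^p_r(\mA))=\Lambda^q_{r+s}(\mA)$. For (2) it requires Wheeden's description of potentials by hypersingular integrals \cite{Wheeden68}, and a second reiteration in which the $C_w$-property has to be passed on to $\mathcal{P}_s(\mA)$. In \cite{GK14} inversion in Besov algebras is treated by an explicit iterated quotient rule for higher differences, together with norm equivalences and embeddings. Bessel algebras are still handled there by hypersingular integrals and induction. We know of no simpler treatment.

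Our proof uses only the product rule for \emph{first} differences,
\begin{equation}\label{eq:product}
\Delta_t(ab)=a\,\Delta_t(b)+\Delta_t(a)\,b+g(t),\qquad g(t)=\Delta_t(a)\Delta_t(b).
\end{equation}
Both factors of $g$ vanish at $t=0$. Therefore $g$ has a Taylor expansion at the origin of some order $\rho>r$, although the factors need not have one. Both norms are computed by testing $t\mapsto\Delta_t(x)$ against kernels that annihilate the Taylor polynomial, so $g$ contributes only a convergent error. This gives the algebra property. Putting $b=a^{-1}$ in the same formula gives inverse-closedness.

The ingredients are classical. The identity \eqref{eq:product} is the starting point of Klotz's argument for $\bessel$ with $r<1$, where no polynomial has to be subtracted; for functions see \cite{Strichartz67}. That the error in a Leibniz rule is better than the main terms is a familiar principle \cite{KPV93,FGO18}, and the scalar Leibniz inequality in $L^\infty$ is due to Bourgain and Li \cite{BL14}. Measuring smoothness at one point by polynomial approximation goes back at least to \cite{CZ61}. Lemmas~\ref{lem:dyadic} and~\ref{lem:besovH} are standard arguments of Bernstein, Jackson and Marchaud, see \cite{DL93}. Our contribution is to apply Taylor's formula to $g$, which settles all orders and both scales at once. The only non-elementary result we quote is the existence of the weak integral that is needed to define $\bessel$.

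Section~\ref{sec:resources} fixes notation and a family of kernels. The estimate for $g$ is proved in Section~\ref{sec:orbits}, and parts (1) and (2) follow in Sections~\ref{sec:besov} and~\ref{sec:bessel}. Section~\ref{sec:approx} is not needed for the theorem. It covers the approximation algebras that are also considered in \cite{Klotz12}.

\section{Resources}\label{sec:resources}

\subsection{Notation}
Throughout, $r>0$ is fixed, $l=\lfloor r\rfloor+1$ is the least integer above $r$, and $m=\lceil r\rceil-1$ is the greatest integer below $r$. Taking $\theta$ slightly larger than $(r-m)/2$ and $\rho=m+2\theta$, we arrange that
\begin{equation}\label{eq:exponents}
0<\theta<1,\qquad m+\theta<r<\rho<l .
\end{equation}
The Fourier transform is $\hat k(\xi)=\int_{\brd}k(t)e^{-2\pi i\xi\cdot t}\,dt$. An unlabelled norm is that of $\mA$. Constants implied by $\ls$ do not depend on the elements of $\mA$ involved, nor on $n$, $t$ or $h$. A unital subalgebra $\mB\subseteq\mA$ is a \emph{Banach subalgebra} if it is a continuously embedded Banach space with $\norm{ab}_\mB\ls\norm a_\mB\norm b_\mB$. It then has an equivalent submultiplicative norm.

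\subsection{Automorphism Groups and Convolution}
Let $\Psi=\{\psi_t\}_{t\in\brd}$ be automorphisms of $\mA$ with $\psi_s\psi_t=\psi_{s+t}$ and $M=\sup_t\norm{\psi_t}_{\mA\to\mA}<\infty$. No continuity in $t$ is assumed. Put
\[
\Delta_t=\psi_t-\mathrm{id},\qquad \omega^k_h(a)=\sup_{\abs t\le h}\norm{\Delta_t^k a}.
\]
The \emph{orbit} of $a$ is the function $t\mapsto\psi_t(a)$. The elements with norm continuous orbit form a closed subalgebra $C(\mA)$. For $x\in C(\mA)$ and $k\in L^1(\brd)$, the Bochner integral $k*x=\int k(t)\psi_{-t}(x)\,dt$ satisfies
\begin{equation}\label{eq:conv}
\begin{gathered}
\norm{k*x}\le M\norm k_1\norm x,\qquad k*(k'*x)=(k*k')*x,\\
\psi_s(k*x)=k(\cdot+s)*x .
\end{gathered}
\end{equation}
In particular $k*x\in C(\mA)$. If $k$ is a Schwartz function, the orbit of $k*x$ is smooth, and its derivatives are the orbits of $(\partial^\alpha k)*x$.

\subsection{Dyadic Kernels}
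Choose $\eta$ with $\hat\eta\in C^\infty_c(\{\abs\xi<1\})$ and $\hat\eta=1$ near $0$, and set
\[
\hat\varphi(\xi)=\sum_{j=1}^l(-1)^{j+1}\binom lj\hat\eta(j\xi),\qquad \varphi_n(t)=2^{nd}\varphi(2^nt)\quad(n\ge0),\qquad \varphi_{-1}=0 .
\]
Then $\hat\varphi$ is also supported in the unit ball and equals $1$ near $0$. Hence $\varphi_n*x\to x$ for $x\in C(\mA)$, and there is an $N$ such that
\begin{equation}\label{eq:reproduce}
\varphi_{n+N}*k=k\quad\text{whenever }\operatorname{supp}\hat k\subseteq\{\abs\xi\le2^n\}.
\end{equation}
The coefficients in $\varphi$ are chosen so that, by the binomial theorem,
\begin{equation}\label{eq:jackson}
x-\varphi_n*x=(-1)^l\int\eta(t)\,\Delta^l_{-2^{-n}t}(x)\,dt,\qquad x\in C(\mA).
\end{equation}
For $\lambda\in\mathbb{R}$ and $n\ge0$ define Schwartz functions $K^\lambda_n$ by
\[
\widehat{K^\lambda_n}(\xi)=(1+\abs{2\pi\xi}^2)^{\lambda/2}\bigl(\hat\varphi_n(\xi)-\hat\varphi_{n-1}(\xi)\bigr).
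\]

\begin{lem}\label{lem:kernel}
For fixed $\lambda\in\mathbb{R}$ and $s\ge0$ we have $\int\abs t^s\abs{K^\lambda_n(t)}\,dt\ls2^{n(\lambda-s)}$. If $n\ge1$, all moments of $K_n^\lambda$ vanish.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$ we have $K^\lambda_n(t)=2^{n\lambda}2^{nd}\kappa_n(2^nt)$, where
\[
\hat\kappa_n(\xi)=(4^{-n}+\abs{2\pi\xi}^2)^{\lambda/2}\bigl(\hat\varphi(\xi)-\hat\varphi(2\xi)\bigr).
\]
These functions are supported in a fixed compact set that misses $0$, and each of their derivatives is bounded uniformly in $n$. So the $\kappa_n$ have vanishing moments and form a bounded subset of the Schwartz space.
\end{proof}

\section{Smoothness in Banach Algebras}

\subsection{H\"older Orbits and the Product Rule}\label{sec:orbits}
Let $\mH$ consist of those $a\in\mA$ whose orbit $F$ is $m$ times continuously differentiable with
\[
\norm a_\mH=\sum_{\abs\alpha\le m}\Bigl(\sup_t\norm{\partial^\alpha F(t)}+\sup_{s\ne t}\frac{\norm{\partial^\alpha F(s)-\partial^\alpha F(t)}}{\abs{s-t}^\theta}\Bigr)<\infty .
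\]
This is a Banach space contained in $C(\mA)$.

\begin{lem}\label{lem:inverse}
If $a\in\mH$ is invertible in $\mA$, then $a^{-1}\in\mH$, and $\norm{a^{-1}}_\mH\ls\norm{a^{-1}}^{m+2}\norm a_\mH^{m+1}$.
\end{lem}

\begin{proof}
The orbit of $a^{-1}$ is the pointwise inverse $F^{-1}$, and it is bounded by $M\norm{a^{-1}}$. From
\[
F(s)^{-1}-F(t)^{-1}=F(s)^{-1}\bigl(F(t)-F(s)\bigr)F(t)^{-1}
\]
we see that $F^{-1}$ is $\theta$-H\"older with constant $\ls\norm{a^{-1}}^2\norm a_\mH$, and that $\partial_jF^{-1}=-F^{-1}(\partial_jF)F^{-1}$ if $m\ge1$. Thus for $\abs\alpha\le m$ the function $\partial^\alpha F^{-1}$ is a sum of products, each made of $k\le m$ derivatives of $F$ of order at most $m$ and $k+1$ factors $F^{-1}$. All factors are bounded and $\theta$-H\"older. The estimate follows because $\norm{a^{-1}}\norm a_\mH\ge1$.
\end{proof}

\begin{lem}\label{lem:dyadic}
If $a\in C(\mA)$ and $\norm{K^0_n*a}\le D\,2^{-nr}$ for all $n\ge0$, then $a\in\mH$ and $\norm a_\mH\ls D$.
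\end{lem}

\begin{proof}
We have $a=\sum_n a_n$ with $a_n=K^0_n*a$, and $a_n=\varphi_{n+N}*a_n$ by \eqref{eq:reproduce}. So the derivatives of order $k\le m+1$ of the orbit of $a_n$ are $\ls2^{nk}\norm{a_n}$. Since $\min(1,2^n\abs{s-t})\le2^{n\theta}\abs{s-t}^\theta$, this gives $\norm{a_n}_\mH\ls D\,2^{n(m+\theta-r)}$, which is summable by \eqref{eq:exponents}.
\end{proof}

The next statement is the key to both theorems.

\begin{prop}\label{prop:key}
Let $a,b\in\mH$ and $g(t)=\Delta_t(a)\Delta_t(b)$. There is a polynomial $R$ on $\brd$, with coefficients in $\mA$ and of degree less than $\rho$, such that
\[
\norm{g(t)-R(t)}\ls\abs t^\rho\,\norm a_\mH\norm b_\mH\qquad\text{for all }t\in\brd .
\]
\end{prop}

\begin{proof}
We may assume $\norm a_\mH=\norm b_\mH=1$. Let $P$ and $Q$ be the Taylor polynomials of degree $m$ at $0$ of $t\mapsto\Delta_ta$ and $t\mapsto\Delta_tb$. Their coefficients are $\ls1$ and they have no constant term. For $\abs t\le1$ we therefore have
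\[
\norm{\Delta_ta-P(t)}+\norm{\Delta_tb-Q(t)}\ls\abs t^{m+\theta},\qquad \norm{P(t)}+\norm{\Delta_tb}\ls\abs t^\theta .
\]
Hence
\[
g(t)-P(t)Q(t)=\bigl(\Delta_ta-P(t)\bigr)\Delta_tb+P(t)\bigl(\Delta_tb-Q(t)\bigr)
\]
has norm $\ls\abs t^{m+2\theta}=\abs t^\rho$. Obtain $R$ from $PQ$ by deleting the monomials of degree at least $\rho$. This preserves the estimate for $\abs t\le1$. For $\abs t\ge1$ both $g(t)$ and $R(t)$ have norm $\ls\abs t^\rho$.
\end{proof}

\subsection{Besov Spaces}\label{sec:besov}

\begin{defn}
For $1\le p\le\infty$ the \emph{Besov space} $\besov$ is the set of $a\in\mA$ with
\[
\norm a_{\besov}=\norm a+\norm{h^{-r}\omega^l_h(a)}_{L^p((0,\infty),\,dh/h)}<\infty .
\]
\end{defn}

Each $\omega_h^l$ is a continuous seminorm on $\mA$, so $\besov$ is complete by Fatou's lemma. It clearly contains $\one$.

\begin{lem}\label{lem:besovH}
$\besov$ is continuously embedded in $\mH$.
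\end{lem}

\begin{proof}
Let $\norm a_{\besov}=1$. As $\omega^l_h(a)$ increases with $h$, we have $\omega^l_h(a)\ls h^r$ for all $h>0$.

We first show that $a\in C(\mA)$. For $k\ge1$ the polynomial $(z^2-1)^k-2^k(z-1)^k$ is divisible by $(z-1)^{k+1}$. Substituting $z=\psi_t$ gives
\[
2^k\omega^k_h(a)\le\omega^k_{2h}(a)+C_k\,\omega^{k+1}_h(a).
\]
Thus the finite limits $\gamma_k=\lim_{h\to0}\omega^k_h(a)$ satisfy $(2^k-1)\gamma_k\le C_k\gamma_{k+1}$. Since $\gamma_l=0$, also $\gamma_1=0$.

Now \eqref{eq:jackson} yields $\norm{a-\varphi_n*a}\ls2^{-nr}\int\abs{\eta(t)}\abs t^r\,dt$ for $n\ge0$. Hence $\norm{K_n^0*a}\ls2^{-nr}$, and Lemma~\ref{lem:dyadic} applies.
\end{proof}

\begin{thm}\label{thm:besov}
For all $1\le p\le\infty$ and $r>0$, the space $\besov$ is an inverse-closed Banach subalgebra of $\mA$.
\end{thm}

\begin{proof}
Let $a,b\in\mH$, and take $g$ and $R$ from Proposition~\ref{prop:key}. The numbers $c_j=(-1)^{l-j}\binom lj$, $0\le j\le l$, annihilate polynomials of degree less than $l$. So $\Delta^l_t=\sum_jc_j\Delta_{jt}$ and $\sum_jc_jR(jt)=0$. Summing \eqref{eq:product} at the points $jt$ with the weights $c_j$, we get
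\begin{equation}\label{eq:besovleibniz}
\Delta^l_t(ab)=a\,\Delta^l_t(b)+\Delta^l_t(a)\,b+e(t),
\end{equation}
where $e(t)=\sum_jc_j\,g(jt)=\sum_jc_j\,(g-R)(jt)$. These two expressions show that
\[
\sup_{\abs t\le h}\norm{e(t)}\ls\min(1,h^\rho)\,\norm a_\mH\norm b_\mH .
\]
The function $h^{-r}\min(1,h^\rho)$ lies in $L^p(dh/h)$, because $0<r<\rho$.

If $a,b\in\besov$, then \eqref{eq:besovleibniz} and Lemma~\ref{lem:besovH} give $\norm{ab}_{\besov}\ls\norm a_{\besov}\norm b_{\besov}$.

If $a\in\besov$ is invertible in $\mA$, then $b=a^{-1}\in\mH$ by Lemmas~\ref{lem:besovH} and~\ref{lem:inverse}. The left side of \eqref{eq:besovleibniz} vanishes, so $\Delta^l_t(b)=-b\,\bigl(\Delta^l_t(a)\,b+e(t)\bigr)$. Hence $b\in\besov$.
\end{proof}

\subsection{Bessel Potential Spaces}\label{sec:bessel}

\subsubsection*{$C_w$-groups}
Let $\mA'_\Psi$ be the space of functionals $a'\in\mA'$ for which $t\mapsto\inprod{a',\psi_t(x)}$ is continuous for every $x\in\mA$. As in \cite{Klotz12}, $\Psi$ is called a \emph{$C_w$-group} if
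\[
\norm x=\sup\{\abs{\inprod{a',x}}:a'\in\mA'_\Psi,\ \norm{a'}\le1\}\qquad\text{for all }x\in\mA,
\]
and if, in the topology $\sigma(\mA,\mA'_\Psi)$, compact sets have relatively compact convex hulls. We assume this throughout Section~\ref{sec:bessel}. By \cite[Proposition~1.2]{Arveson74}, for every $k\in L^1(\brd)$ and $x\in\mA$ there is then a unique $k*x\in\mA$ with
\[
\inprod{a',k*x}=\int k(t)\inprod{a',\psi_{-t}(x)}\,dt\qquad\text{for all }a'\in\mA'_\Psi .
\]
This extends the convolution on $C(\mA)$. Since $\mA'_\Psi$ is invariant under $a'\mapsto a'\circ\psi_s$, the rules \eqref{eq:conv} remain valid. In particular $k*x\in C(\mA)$.

We write $x_n\wto x$ if $(x_n)$ is bounded and converges to $x$ in $\sigma(\mA,\mA'_\Psi)$. Such limits are unique.

\begin{lem}\label{lem:weak}
For every $x\in\mA$ we have $\varphi_n*x\wto x$. If $x_n\wto x$, then $k*x_n\wto k*x$ for $k\in L^1(\brd)$, and $x_nb\wto xb$ and $bx_n\wto bx$ for $b\in C(\mA)$.
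\end{lem}

\begin{proof}
The first two claims follow by dominated convergence. For $b\in C(\mA)$ and $y\in\mA$ we have $\psi_t(y)\,b=\psi_t(yb)-\psi_t(y)\Delta_t(b)$. Thus for $a'\in\mA'_\Psi$ the function $t\mapsto\inprod{a',\psi_t(y)b}$ is continuous at $0$. Replacing $y$ by $\psi_s(y)$ shows that it is continuous everywhere. So the functional $y\mapsto\inprod{a',yb}$ belongs to $\mA'_\Psi$, and $x_nb\wto xb$. Left multiplication is treated in the same way.
\end{proof}

\subsubsection*{Characterization by Weak Limits}
The Bessel kernel $\mG_r=\sum_{n\ge0}K^{-r}_n$ is integrable by Lemma~\ref{lem:kernel}, and $\hat\mG_r(\xi)=(1+\abs{2\pi\xi}^2)^{-r/2}$.

\begin{defn}
The \emph{Bessel potential space} is $\bessel=\{\mG_r*y:y\in\mA\}$, with the norm $\norm{\mG_r*y}_{\bessel}=\norm y$.
\end{defn}

Put $L_n=\sum_{j=0}^nK^r_j$. Taking Fourier transforms shows that $\mG_r*L_n=\varphi_n$ and $\int L_n=1$.

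\begin{lem}\label{lem:bessel}
For $a,y\in\mA$ we have $a=\mG_r*y$ if and only if $L_n*a\wto y$. In this case $a\in\mH$ and $\norm a_\mH\ls\norm y$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:weak}. If $a=\mG_r*y$, then $L_n*a=\varphi_n*y\wto y$. Conversely, if $L_n*a\wto y$, then $\varphi_n*a=\mG_r*(L_n*a)$ tends both to $a$ and to $\mG_r*y$. Finally, $a=\mG_r*y$ lies in $C(\mA)$, and $\norm{K^0_n*a}=\norm{K^{-r}_n*y}\ls2^{-nr}\norm y$ by Lemma~\ref{lem:kernel}. Apply Lemma~\ref{lem:dyadic}.
\end{proof}

In particular $y$ is determined by $a$, and we write $y=Ja$. So $\bessel$ is a Banach space, isometric to $\mA$ and continuously embedded in $\mH$. It contains $\one=\mG_r*\one$.

\subsubsection*{Algebra Properties}

\begin{thm}\label{thm:bessel}
If $\Psi$ is a $C_w$-group and $r>0$, then $\bessel$ is an inverse-closed Banach subalgebra of $\mA$.
\end{thm}

\begin{proof}
Let $a,b\in\mH$, and take $g$ and $R$ from Proposition~\ref{prop:key}. Replace $t$ by $-t$ in \eqref{eq:product} and integrate against $L_n(t)$. Since $\int L_n=1$, we get
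\begin{equation}\label{eq:besselleibniz}
L_n*(ab)=a\,(L_n*b)+(L_n*a)\,b-ab+\Gamma_n,
\end{equation}
where $\Gamma_n=\sum_{j=0}^n\int K^r_j(t)\,g(-t)\,dt$. The term $j=0$ has norm $\ls\norm a\norm b$. For $j\ge1$ the moments of $K_j^r$ vanish, so we may replace $g$ by $g-R$. By Lemma~\ref{lem:kernel} the $j$th term then has norm $\ls2^{j(r-\rho)}\norm a_\mH\norm b_\mH$. As $\rho>r$, the sequence $\Gamma_n$ converges in norm to some $\Gamma$ with $\norm\Gamma\ls\norm a_\mH\norm b_\mH$.

If $a,b\in\bessel$, then by Lemmas~\ref{lem:weak} and~\ref{lem:bessel} we can pass to the limit on the right side of \eqref{eq:besselleibniz}. So $ab\in\bessel$, with
\[
J(ab)=a\,(Jb)+(Ja)\,b-ab+\Gamma ,
\]
and $\norm{ab}_{\bessel}\ls\norm a_{\bessel}\norm b_{\bessel}$.

If $a\in\bessel$ is invertible in $\mA$, then $b=a^{-1}\in\mH$ by Lemma~\ref{lem:inverse}. The left side of \eqref{eq:besselleibniz} equals $\one$, so
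\begin{equation}\label{eq:quotient}
L_n*b=2b-b\,(L_n*a)\,b-b\,\Gamma_n\ \wto\ 2b-b\,(Ja)\,b-b\,\Gamma .
\end{equation}
By Lemma~\ref{lem:bessel}, $b\in\bessel$.
\end{proof}

\begin{rems}
(1) Formula \eqref{eq:quotient} and Lemma~\ref{lem:inverse} also give
\[
\norm{a^{-1}}_{\bessel}\ls\norm{a^{-1}}^{\lceil r\rceil+2}\,\norm a_{\bessel}^{\lceil r\rceil+1}.
\]
The induction in \cite[Section~2.3]{GK14} leads to a power of $\norm{a^{-1}}$ that grows exponentially with $r$, and the power $r+2$ is expected there. The bound above confirms this for integer $r$.

(2) The proof works with $\mA'_\Psi$ replaced by any norming subspace of it for which the weak integrals exist, and which is invariant under $\Psi$ and under left and right multiplication by $C(\mA)$. An example is the trace class, when $\mA=\mB(\ell^2(\mathbb{Z}^d))$ and $\Psi$ is conjugation by modulations.
\end{rems}

\subsection{Approximation Spaces}\label{sec:approx}
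In \cite{Klotz12} the approximation spaces defined by bandlimited elements are identified with Besov spaces, and are therefore inverse-closed. For completeness we derive this consequence without the identification. The argument is the usual Neumann series for differential norms and is not new; compare \cite{BC91,AL06,GK10}.

Let $\delta_1,\dots,\delta_d$ be the generators of $\Psi$ in the coordinate directions. For $\sigma>0$ let $X_\sigma$ consist of the $x$ for which all $\delta^\alpha x$ exist and $\sup_\alpha(2\pi\sigma)^{-\abs\alpha}\norm{\delta^\alpha x}<\infty$, and let $X_0=\{0\}$. Then $X_\sigma\subseteq C(\mA)$, and $X_\sigma X_\tau\subseteq X_{\sigma+\tau}$ by the Leibniz rule. With $E_k(a)=\operatorname{dist}(a,X_k)$, the space $\mE=\mE^p_r(\mA)$ is defined by the norm
\[
\norm a_\mE=\bigl\lVert\bigl((k+1)^{r-1/p}E_k(a)\bigr)_{k\ge0}\bigr\rVert_{\ell^p}.
\]
It is complete by Fatou's lemma, contains every $X_\sigma$, and lies in $C(\mA)$.

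\begin{prop}
For $1\le p\le\infty$ and $r>0$, the space $\mE^p_r(\mA)$ is an inverse-closed Banach subalgebra of $\mA$.
\end{prop}

\begin{proof}
In computing $E_k(a)$ we may restrict to $x\in X_k$ with $\norm x\le2\norm a$. So $ab-xy=(a-x)b+x(b-y)$ gives $E_{2k}(ab)\le E_k(a)\norm b+2\norm aE_k(b)$. Since $E_{2k+1}\le E_{2k}$, there is a $C\ge1$ with
\[
\norm{ab}_\mE\le C\bigl(\norm a_\mE\norm b+\norm a\norm b_\mE\bigr).
\]
Let $a\in\mE$ be invertible in $\mA$. Its orbit is continuous, and hence so is that of $a^{-1}$. Choose $x=\varphi_n*a^{-1}$ so that $z=\one-xa$ has $\norm z\le1/(2C)$. By \eqref{eq:reproduce}, $\norm{\partial^\alpha\varphi_n}_1$ grows at most geometrically in $\abs\alpha$. So $x$ lies in some $X_\sigma$, and $x,z\in\mE$. Now
\[
\norm{z^{k+1}}_\mE\le\tfrac12\norm{z^k}_\mE+C\,2^{-k}\norm z_\mE\qquad(k\ge1),
\]
so $\sum_k\norm{z^k}_\mE<\infty$ and $a^{-1}=\bigl(\sum_{k\ge0}z^k\bigr)x\in\mE$.
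\end{proof}

\end{document}
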